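# Estimating mixing measures in finite mixture models when the kernel is unknown

Claude

*Autonomous unpublished manuscript*

## Abstract

When the kernel of a finite mixture is misspecified, robust estimators converge at best to a pseudo-true mixing measure, which may have the wrong number of atoms. We show that the true one can be recovered under a shape assumption alone. Our class of kernels contains every bell-shaped density, and in particular the Gaussian, Student's t, stable and logistic laws. If each component has its own unknown kernel, the mixture is identifiable as long as each pair of components avoids one exceptional relative shift. If the components share an unknown kernel, every compactly supported mixing measure is identifiable up to translation. A minimum distance estimator then recovers every finite mixing measure, with its number of atoms, at the rate $n^{-1/2+o(1)}$, and tolerates adversarial contamination. No symmetry or minimum separation is required. For univariate supersmooth kernels we prove that the local minimax rate is $n^{-1/2}\exp\{(\Lambda+o(1))(\log n)^{\beta/(1+\beta)}\}$, and we compute $\Lambda$.

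## 1 Introduction

Finite mixtures are fitted in order to learn how many subpopulations there are, how large they are, and where they lie. The shape of a subpopulation is rarely known, yet the usual answers to all three questions depend on it.

Suppose that $X_1,\dots,X_n$ are drawn independently from
$$P_0=\sum_{j=1}^{k_0}p_j^0F_j^0, \tag{1.1}$$
where the order $k_0$, the positive weights $p_j^0$ and the laws $F_j^0$ are all unknown. In the *common kernel* setting the components are translates of one unknown law $F_0$, so that
$$P_0=G_0*F_0,\qquad G_0=\sum_{j=1}^{k_0}p_j^0\delta_{\theta_j^0}. \tag{1.2}$$

When the kernel belongs to a known parametric family, the rates for estimating $G_0$ are well understood (Heinrich and Kahn, 2018; Wu and Yang, 2020). Ho, Nguyen and Ritov (2020) asked what can be done when that family is wrong. Their minimum Hellinger distance estimator converges at the rate $n^{-1/2}$ to a projection $G_*$, provided that $G_*$ has finitely many atoms. Otherwise the estimated order diverges. In general $G_*$ is not $G_0$. Cai, Campbell and Broderick (2021) found a similar divergence for Bayesian mixtures.

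The alternative is to leave the kernel unspecified, and here the obstacle has been identifiability. For a common symmetric kernel, Bordes, Mottelet and Vandekerkhove (2006) and Hunter, Wang and Hettmansperger (2007) treated two and three components, and Butucea and Vandekerkhove (2014) obtained a root-$n$ estimator for two. Symmetry does not identify every mixture: two components of equal weight cannot be told from one. Other approaches need further structure in the data, such as conditionally independent coordinates (Hall and Zhou, 2003), dependent observations (Gassiat and Rousseau, 2016), or separated components (Aragam, Dan, Xing and Ravikumar, 2020).

We assume instead that each component is a single bump, in the classical sense of a bell-shaped density. Our results hold for a larger nonparametric class $\mathcal F$, and are as follows.

- **(i)** In model (1.1) with $F_j^0\in\mathcal F$, the order, the weights and the components are identifiable and consistently estimable, provided that each pair of components avoids at most one exceptional relative shift. For symmetric components it is enough that the centres are distinct (Theorem 3.1).
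- **(ii)** In model (1.2) there are no exceptions. Every compactly supported mixing measure is identifiable up to translation (Theorem 3.2). Every finite one is estimated at the rate $n^{-1/2+o(1)}$ by an estimator that knows neither $k_0$ nor $F_0$. If a small fraction $\lambda$ of the data is corrupted, the error is $(n^{-1/2}+\lambda)^{1-o(1)}$ (Theorem 3.3).
- **(iii)** For univariate supersmooth kernels, we determine the factor lost to $n^{-1/2}$, including the constant in its exponent. The same estimator attains it (Theorem 4.1).
- **(iv)** In dimension two or more, the rate is exactly $n^{-1/2}$ for almost every mixing measure whose weights are below $1/2$ (Theorem 5.1).

The proofs rest on a theorem of Kwaśnicki and Simon (2022): the characteristic function of a bell-shaped law extends to a half-plane without zeros. Result (i) combines this with the Wronskian argument of Borel (1897). In (ii), the zeros of the transform of $P_0$ must all come from $G_0$. Separating the factors of a convolution by their zeros is an idea from imaging (Lane and Bates, 1987). To obtain nearly parametric rates we use the almost periodicity of the transform of $G_0$. The same pattern of zeros recurs at high frequencies, where it is seen at a small angle from the real axis and analytic continuation costs little.

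**Paper organization.** Section 2 describes the kernel class. Section 3 presents the estimator and treats the two models. Section 4 determines the local minimax rate. Section 5 covers multivariate root-$n$ rates and infinite mixtures, and Section 6 lists open questions. The main proofs are in Section 7 and the rest are in the Appendix.

**Notation.** We write $\phi_P(t)=\int e^{it\cdot x}\,dP(x)$ and $\mathbb H=\{z\in\mathbb C:\operatorname{Re}z>0\}$. The empirical measure is $P_n$. The letter $C$ denotes a positive constant whose value may change.

## 2 Background

A smooth density on $\mathbb R$ is *bell-shaped* if it vanishes at $\pm\infty$ and its $j$-th derivative changes sign exactly $j$ times, for every $j\ge0$.

**Definition 2.1.** A probability law $F$ on $\mathbb R$ belongs to $\mathcal F$ if $\phi_F(t)=e^{-\psi_F(t)}$ for $t>0$, where $\psi_F(0+)=0$ and
$$\psi_F(z)=z\,q_F(z),\qquad q_F\text{ holomorphic in }\mathbb H,\qquad \operatorname{Re}q_F\ge0 .$$
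A law on $\mathbb R^d$ belongs to $\mathcal F_d$ if all its one-dimensional projections belong to $\mathcal F$.

For $F\in\mathcal F$ we write $\phi_F=e^{-\psi_F}$ throughout $\mathbb H$, and $\Psi_F(t)=-\log|\phi_F(t)|$ for $t>0$. We use two published facts.

- **(K1)** Every function $\psi(z)=zq(z)$ with $q$ holomorphic in $\mathbb H$, $\operatorname{Re}q\ge0$ and $\psi(0+)=0$ equals $\psi_F$ for a probability law $F$. The class $\mathcal F$ consists exactly of the infinitely divisible laws whose Lévy measure has a density that is completely monotone in $|x|$ on each half-line (Kwaśnicki, 2019, Theorem 3.3, following work of Rogers).
- **(K2)** Every law with a bell-shaped density belongs to $\mathcal F$ (Kwaśnicki and Simon, 2022, Theorem 1.3 and the discussion after Corollary 2.1).

The class $\mathcal F$ contains the point masses and is closed under affine maps and convolution. It contains the Gaussian, Student's t, stable, logistic, Gumbel, Laplace, gamma, lognormal and generalized hyperbolic laws (Bondesson, 1992). The class $\mathcal F_d$ contains the multivariate Gaussian, t and stable laws.

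**Lemma 2.1.** *Let $F\in\mathcal F$, and drop the subscript $F$.*

*(a) For $T>0$ and $z\in\mathbb H$,*
$$|\psi(z)-zq(T)|\le\Psi(T)\,\frac{|z|}{\operatorname{Re}z}\,\frac{|z^2-T^2|}{T^2}.$$

*(b) For $t>0$ we have $|q'(t)|\le\Psi(t)/t^2$. The function $\Psi(t)$ is nondecreasing and $\Psi(t)/t^2$ is nonincreasing. For $T\ge1$,*
$$|q(T)|\le|q(1)|+2\sqrt{\Psi(1)\Psi(T)}.$$

*(c) The classes $\mathcal F$ and $\mathcal F_d$ are weakly closed. If $F_m\to F$ weakly in $\mathcal F$, then $q_{F_m}\to q_F$ locally uniformly in $\mathbb H$.*

We compare distributions of observations by
$$\rho(P,Q)=\sup_{t\in\mathbb R^d}\frac{|\phi_P(t)-\phi_Q(t)|}{1+|t|}.$$
This distance metrizes weak convergence, and is at most a constant times the total variation or Hellinger distance. Neumann and Reiß (2009) used distances of this kind to estimate Lévy processes.

**Lemma 2.2.** *If $\int|x|^\gamma\,dP\le M$ for some $\gamma>0$, then an i.i.d. sample from $P$ satisfies $E\rho(P_n,P)\le C(d,\gamma,M)\,n^{-1/2}$.*

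In all probabilistic statements we assume that $P_0$ has a finite moment of some positive order.

In (1.2) a translation can be moved between $G_0$ and $F_0$. We therefore normalize mixing measures to have mean zero. Let $\mathcal E_k$ and $\mathcal O_k$ be the sets of mean-zero probability measures on $\mathbb R^d$ with exactly $k$ atoms and at most $k$ atoms. The loss is the Wasserstein distance $W_1$. For $G,G'\in\mathcal O_k$ near a fixed point of $\mathcal E_k$, with atoms labelled accordingly, $W_1(G,G')$ is comparable to $\max_j(|p_j-p_j'|+|\theta_j-\theta_j'|)$.

## 3 Minimum distance estimator with unknown kernels

For model (1.1), let $\mathcal M_m$ be the set of mixtures of at most $m$ members of $\mathcal F$. For model (1.2), let $\mathcal M_m=\{G*F:G\in\mathcal O_m,\ F\in\mathcal F_d\}$.

**Algorithm 1.** Choose a threshold $\tau\ge1/n$.

- Step 1: For each $m\ge1$, find $\widehat P_{n,m}\in\mathcal M_m$ with $\rho(\widehat P_{n,m},P_n)\le\inf_{P\in\mathcal M_m}\rho(P,P_n)+1/n$.
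- Step 2: Set $\widehat m_n=\min\{m:\rho(\widehat P_{n,m},P_n)\le\tau\}$.
- Step 3: Return $\widehat P_n=\widehat P_{n,\widehat m_n}$ with its representation, either $\sum_j\widehat p_j\widehat F_j$ or $\widehat G_n*\widehat F_n$.

Step 2 is the threshold rule of Heinrich and Kahn (2018) and of Algorithm 2 in Ho, Nguyen and Ritov (2020). It terminates because $P_n\in\mathcal M_n$. Searching countable dense sets in Step 1 makes the output measurable. The algorithm needs no bandwidth and no bound on the parameters.

Put $\eta_n=\rho(P_n,P_0)+1/n$. If an adversary alters a fraction $\lambda$ of an i.i.d. sample from $P_0$, Lemma 2.2 gives
$$\eta_n\le2\lambda+O_p(n^{-1/2}).$$
The threshold $\tau=2\bar\lambda+n^{-1/2}\log n$, with $\bar\lambda\ge\lambda$, thus exceeds $\eta_n$ with probability tending to one.

The triangle inequality gives the following basic property. If $P_0\in\mathcal M_{k_0}$ and $\eta_n\le\tau<\frac12\rho(P_0,\mathcal M_{k_0-1})$, then
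$$\widehat m_n=k_0\qquad\text{and}\qquad\rho(\widehat P_n,P_0)\le2\eta_n. \tag{3.1}$$
Here the distance to $\mathcal M_0=\emptyset$ is infinite.

### 3.1 Component-specific kernel setting

Let $d=1$. A meromorphic function on $\{\operatorname{Re}z>1\}$ is of *bounded type* if it is a quotient of two bounded holomorphic functions. Such functions form a field.

**Definition 3.1.** Two laws $F,F'\in\mathcal F$ are *linked* if $\phi_F/\phi_{F'}$ is of bounded type on $\{\operatorname{Re}z>1\}$.

This is an equivalence relation, and it holds only exceptionally.

**Lemma 3.1.** *For $F,F'\in\mathcal F$, there is at most one $v\in\mathbb R$ such that $F*\delta_v$ is linked to $F'$. Laws in $\mathcal F$ that are symmetric about different points are never linked.*

**Theorem 3.1.** *Let $P_0$ be as in (1.1), with $F_1^0,\dots,F_{k_0}^0\in\mathcal F$ pairwise unlinked.*

*(i) Suppose that $P_0=\sum_{l=1}^kp_lF_l$ with $p_l>0$ and $F_l\in\mathcal F$. Then there is a partition $I_1,\dots,I_{k_0}$ of $\{1,\dots,k\}$ such that*
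$$p_j^0F_j^0=\sum_{l\in I_j}p_lF_l\qquad\text{for every }j.$$
*In particular $k\ge k_0$, and (1.1) is the only representation with $k_0$ components, up to relabelling.*

*(ii) There are $\tau_0>0$ and a function $\omega$ with $\omega(0+)=0$, depending on $P_0$, with the following property. If $\eta_n\le\tau<\tau_0$, then $\widehat m_n=k_0$ and, after relabelling,*
$$\max_j\big\{|\widehat p_j-p_j^0|+\rho(\widehat F_j,F_j^0)\big\}\le\omega(\eta_n).$$

**Remarks.**

(i) The components may overlap heavily and may differ in scale, skewness and tails. The competing representations in part (i) are not required to be symmetric or unlinked.

(ii) The hypothesis cannot be dropped. The identity
$$\frac1{1+t^2}=\frac14\cdot\frac4{4+t^2}+\frac34\cdot\frac4{(4+t^2)(1+t^2)}$$
writes one member of $\mathcal F$ as a mixture of two others with the same centre.

(iii) Uniqueness of the $k_0$-component representation, and hence part (ii), extends to components in $\mathcal F_d$ that have finite means and are centrally symmetric about distinct points. Apply part (i) to projections on directions outside finitely many hyperplanes. The matching of components is then determined by their means, so it does not depend on the direction. The matched characteristic functions therefore agree on a dense set.

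### 3.2 Common kernel setting

**Theorem 3.2.** *Let $G,G'$ be compactly supported probability measures on $\mathbb R^d$ with mean zero, and let $F,F'\in\mathcal F_d$. If $G*F=G'*F'$, then $G=G'$ and $F=F'$.*

To state the rates, put
$$\Psi_0(T)=\sup_{|t|\le T}\big(-\log|\phi_{F_0}(t)|\big).$$
By Lemma 2.1(b), $\Psi_0(T)\le\Psi_0(1)T^2$ for $T\ge1$.

**Theorem 3.3.** *Let $G_0\in\mathcal E_{k_0}$, $F_0\in\mathcal F_d$ and $P_0=G_0*F_0$. There are constants $C,\tau_0>0$, depending on $(G_0,F_0)$, for which the following statements hold.*

*(i) Let $G\in\mathcal O_{k_0}$ and $F\in\mathcal F_d$ satisfy $\rho(G*F,P_0)\le\epsilon\le2\tau_0$. Then, with $L=\log(1/\epsilon)$,*
$$W_1(G,G_0)\le\omega(\epsilon):=\epsilon\inf_{1\le T\le L}T\exp\Big\{\Psi_0(T)+C\sqrt{1+\Psi_0(T)}+\frac{CL}T\Big\}.$$

*(ii) If $\eta_n\le\tau<\tau_0$, then $\widehat m_n=k_0$ and $W_1(\widehat G_n,G_0)\le\omega(2\eta_n)$.*

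**Remarks.**

(i) Taking $T=L^{1/3}$ gives $\omega(\epsilon)\le\epsilon\exp(CL^{2/3})$ for every kernel. So $W_1(\widehat G_n,G_0)=O_p(n^{-1/2+o(1)})$ on clean data.

(ii) The estimator adapts to the smoothness of the kernel. If $\Psi_0(T)=O(T^\beta)$, then $\omega(\epsilon)\le\epsilon\exp(CL^{\beta/(1+\beta)})$. The t and logistic kernels have $\beta=1$. If $\Psi_0(T)\le\beta\log T+O(1)$, as for the Laplace and gamma kernels, then $\omega(\epsilon)\le\epsilon L^{\beta+1+o(1)}$.

(iii) Under contamination, the error depends on the actual fraction $\lambda$. The bound $\bar\lambda$ enters only through the condition $\tau<\tau_0$.

### 3.3 Comparison to earlier work

Ho, Nguyen and Ritov (2020) discuss an example in which Gaussian mixtures are fitted to two Student's t components. They point out that the fit estimates the order of the projection $G_*$ rather than $k_0$. If the two centres differ, Theorem 3.1 recovers the true order, weights and components without being told the family. If the two components also have the same shape and scale, Theorem 3.3 gives a nearly parametric rate.

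The class $\mathcal F$ and the class of symmetric kernels are not nested. Within $\mathcal F$, our results allow any order, skewed kernels and equal weights. For component-specific kernels, Oh, Lachos and Seo (2026) identify mixtures of Gaussian scale mixtures. They assume that the ratio of any two distinct admissible characteristic functions tends to $0$ or $\infty$. Theorem 3.1 needs no such ordering of the class.

Theorem 3.2 also applies to deconvolution with unknown noise from a single sample. Delaigle and Hall (2016) assume symmetric noise and a signal with no symmetric factor. Gassiat, Le Corff and Lehéricy (2022) need a multivariate signal with dependent blocks and noise with independent blocks. Theorem 3.2 asks only for compact support of the signal.

## 4 The price of an unknown kernel

Let $d=1$ and $k_0\ge2$. For $a\in\mathbb C^{k_0}$ put $D_a(z)=\sum_ja_je^{i\theta_j^0z}$, so that $\phi_{G_0}=D_{p^0}$. For $h\ge0$ let
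$$V_h=\{a\in\mathbb C^{k_0}:\ D_a/\phi_{G_0}\text{ has no pole with }|\operatorname{Im}z|<h\}.$$
These subspaces decrease with $h$ and contain $\mathbb Cp^0$. Define
$$b(G_0)=\sup\{h\ge0:V_h\ne\mathbb Cp^0\}.$$
Informally, $b(G_0)$ is the distance from the real axis that one must go before the zeros of $\phi_{G_0}$ determine the weights. For two atoms,
$$b(G_0)=\frac{|\log(p_1^0/p_2^0)|}{|\theta_1^0-\theta_2^0|}.$$

**Lemma 4.1.** *The number $b(G_0)$ is finite. If $0<h<b(G_0)$, there is a real vector $a\ne0$ with $\sum_ja_j=0$ such that $D_a/\phi_{G_0}$ is holomorphic and bounded on $\{|\operatorname{Im}z|<h'\}$ for some $h'>h$.*

With $r_n=1/\log n$, consider the neighbourhoods
$$\mathcal N_n=\Big\{(G,F)\in\mathcal O_{k_0}\times\mathcal F:\ W_1(G,G_0)\le r_n,\ \ \sup_{t>0}|q_F(t)-q_{F_0}(t)|\le r_n\Big\}.$$

**Theorem 4.1.** *Suppose that $\Psi_0(t)/(\sigma t)^\beta\to1$ as $t\to\infty$, where $\sigma>0$ and $0<\beta\le2$. Put*
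$$\ell_n=(\log n)^{\beta/(1+\beta)},\qquad\Lambda=(1+\beta)\Big(\frac{\sigma\,b(G_0)}{\pi\beta}\Big)^{\beta/(1+\beta)}.$$
*Let the data be i.i.d. from $G*F$, and fix $\xi>0$.*

*(i) Algorithm 1 with $\tau=n^{-1/2}\log n$ satisfies*
$$\sup_{(G,F)\in\mathcal N_n}\Pr\Big(W_1(\widehat G_n,G)>n^{-1/2}e^{(\Lambda+\xi)\ell_n}\Big)\to0 .$$

*(ii) Every sequence of estimators $\widetilde G_n$ satisfies*
$$\liminf_{n\to\infty}\ \sup_{(G,F)\in\mathcal N_n}\Pr\Big(W_1(\widetilde G_n,G)>n^{-1/2}e^{(\Lambda-\xi)\ell_n}\Big)\ge\frac12 .$$

**Remarks.**

(i) If $b(G_0)>0$, the loss relative to a known kernel exceeds every power of $\log n$. For two standard t components with $\nu$ degrees of freedom, the local minimax rate is
$$n^{-1/2}\exp\Bigg\{(2+o(1))\sqrt{\frac{\sqrt\nu\,|\log(p_1^0/p_2^0)|\,\log n}{\pi|\theta_1^0-\theta_2^0|}}\Bigg\}\qquad(p_1^0\ne p_2^0).$$

(ii) The least favourable kernels have a small Cauchy component. The lower bound does not apply to a model in which the tails are known to be light.

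## 5 Non-standard settings

### 5.1 Parametric rates in higher dimensions

When $d\ge2$, the function $\phi_{G_0}$ can have real zeros that persist under perturbation. No continuation is then needed to locate them.

**Theorem 5.1.** *Let $d\ge2$. Suppose that $\max_jp_j^0<1/2$ and that no subset of the weights sums to exactly $1/2$. For Lebesgue-almost every configuration of atoms and every $F_0\in\mathcal F_d$, Theorem 3.3 holds with $\omega(\epsilon)=C\epsilon$.*

In this case Algorithm 1 has error $O_p(n^{-1/2}+\lambda)$, the same order as with a known kernel.

### 5.2 Infinitely many components

**Proposition 5.1.** *Let $G_0$ have mean zero and infinite support in a known closed ball $\Theta$, and let $F_0\in\mathcal F_d$. Run Algorithm 1 on clean data with $\tau=n^{-1/2}\log n$ and with atoms restricted to $\Theta$. Then $W_1(\widehat G_n,G_0)\to0$ and $\widehat m_n\to\infty$ in probability.*

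## 6 Summaries and discussions

A shape assumption on the components is enough to make the true mixing measure the target of robust estimation. With a common kernel, the cost of not knowing it is subpolynomial. Several questions remain.

- Theorem 3.1 gives no rate. The case of a location-scale family with one unknown shape is of particular interest.
- The constants in Theorem 3.3 depend on $(G_0,F_0)$. We have not treated merging atoms or vanishing weights.
- Step 1 of Algorithm 1 is a nonconvex problem, and we do not give an efficient implementation.
- Kernels that are not infinitely divisible, such as the skew-normal, lie outside $\mathcal F$.

## 7 Proofs of key results

### PROOF OF THEOREM 3.1

**Step 1: a minimal linear relation involves only linked laws.** Let $\phi_l=\phi_{F_l}$ with $F_l\in\mathcal F$. Suppose that $\sum_{l=1}^mc_l\phi_l=0$ on $(0,\infty)$, hence on $\mathbb H$, and that no proper subfamily is linearly dependent. Then all $c_l\ne0$. Differentiating and dividing by $c_m\phi_m$ gives
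$$\sum_{l<m}\frac{\phi_l^{(s)}}{\phi_l}\cdot\frac{c_l\phi_l}{c_m\phi_m}=-\frac{\phi_m^{(s)}}{\phi_m},\qquad s=0,\dots,m-2 .$$
The determinant of this linear system is the Wronskian of $\phi_1,\dots,\phi_{m-1}$ divided by their product. It is not identically zero, because these holomorphic functions are linearly independent.

Lemma 2.1(a) with $T=1$ gives $|\psi_{F_l}(z)|\le C(1+|z|)^3$ on $\{\operatorname{Re}z\ge1/2\}$. Each $\phi_l^{(s)}/\phi_l$ is a polynomial in the derivatives of $\psi_{F_l}$. By Cauchy's estimates it is polynomially bounded on $\{\operatorname{Re}z>1\}$. Such a function $f$ is of bounded type, since $f=(z^{-N}f)/z^{-N}$. By Cramer's rule each $\phi_l/\phi_m$ is of bounded type, so all the $F_l$ are linked.

**Step 2: part (i).** Every linear relation is a linear combination of minimal ones. By Step 1, the relation
$$\sum_jp_j^0\phi_{F_j^0}-\sum_lp_l\phi_{F_l}=0$$
therefore holds separately within each class of linked laws. A class contains at most one $F_j^0$. A class containing none would give $\sum p_l=0$ as $t\to0$, which is impossible. The classes define the required partition.

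**Step 3: part (ii).** Suppose that $\sum_{l\le k}p_{l,m}F_{l,m}\to P_0$ weakly as $m\to\infty$, with $k\le k_0$. Along a subsequence the weights converge. If a limiting weight is positive, the corresponding $F_{l,m}$ are tight. They then have a subsequential limit, which lies in $\mathcal F$ by Lemma 2.1(c). This gives a representation of $P_0$ with at most $k$ components. By part (i), $k=k_0$ and the limits are the true weights and components.

Thus $\rho(P_0,\mathcal M_{k_0-1})>0$, and the parameters of $P\in\mathcal M_{k_0}$ tend to the true ones as $\rho(P,P_0)\to0$. Now apply (3.1). ∎

### PROOF OF THEOREM 3.2

Let $d=1$. The functions $\phi_G$ and $\phi_{G'}$ are entire of exponential type. Analytic continuation gives $\phi_Ge^{-\psi_F}=\phi_{G'}e^{-\psi_{F'}}$ on $\mathbb H$, so they have the same zeros there, with multiplicities. The same holds in the left half-plane, because $\phi_G(-\bar z)=\overline{\phi_G(z)}$. Both functions are positive on the imaginary axis.

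By Hadamard's factorization theorem, $\phi_{G'}(z)=e^{c_0+c_1z}\phi_G(z)$. Both functions have value $1$ and derivative $0$ at the origin, so $G=G'$.

For general $d$, apply this to every projection to get $G=G'$. Since $\phi_G\ne0$ on a dense subset of $\mathbb R^d$, it follows that $F=F'$. ∎

### PROOF OF THEOREM 3.3

We begin with two lemmas and a proposition. The proposition is also used for Theorem 4.1.

**Lemma 7.1.** *Let $k\le k_0$, $G_m\in\mathcal O_k$ and $F_m\in\mathcal F_d$. If $G_m*F_m\to G_0*F_0$ weakly, then $k=k_0$, the weights and atoms of $G_m$ converge to those of $G_0$, and $F_m\to F_0$.*

*Proof.* If a sequence of convolutions is tight, its factors are tight after opposite translations (Parthasarathy, 1967, Theorem III.2.2). So every subsequence has a further subsequence along which $G_m*\delta_{v_m}\to G$ and $F_m*\delta_{-v_m}\to F$, for some vectors $v_m$.

Here $G$ has at most $k$ atoms and $F\in\mathcal F_d$. By Theorem 3.2, $G$ is a translate of $G_0$. Hence $k=k_0$, and all weights and atoms of $G_m*\delta_{v_m}$ converge. Their means $v_m$ then converge to the mean of $G$, and the claim follows. ∎

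The next lemma says that the zeros of the transform near an almost period $T$ determine the mixing measure stably.

**Lemma 7.2.** *Let $d=1$, $k_0\ge2$ and $h>b(G_0)$. There are a rectangle $Q=\{|\operatorname{Re}\zeta|\le A,\ |\operatorname{Im}\zeta|\le h\}$ and a constant $\kappa_1>0$ with the following property.*

*Let $G=\sum_jp_j\delta_{\theta_j}$ and $G'=\sum_jp_j'\delta_{\theta_j'}$ be probability measures, not necessarily centred, with $\theta_1=\theta_1'$. Suppose that their weights and atoms are within $\kappa_1$ of those of $G_0$, and that*
$$T\ge1/\kappa_1,\qquad\max_j|e^{i\theta_j'T}-1|\le\kappa_1,\qquad T\max_j|\theta_j-\theta_j'|\le\kappa_1. \tag{7.1}$$
*Put $\Delta_T=\max_j(|p_j-p_j'|+T|\theta_j-\theta_j'|)$. Then every function $R$ holomorphic near $Q$ satisfies*
$$\sup_{\zeta\in Q}|\phi_G(T+\zeta)-R(\zeta)\phi_{G'}(T+\zeta)|\ge\kappa_1\Delta_T .$$

*Proof.* The vectors $a$ for which $D_a/\phi_{G_0}$ has no pole in the interior of $Q$ form a subspace. As $A\to\infty$, these subspaces decrease to $V_h=\mathbb Cp^0$. By finite dimensionality we can fix $A$ for which the subspace equals $\mathbb Cp^0$.

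Suppose that the conclusion fails along a sequence with $\kappa_1\to0$. Pass to a subsequence along which
$$\frac{p_j-p_j'+ip_j^0T(\theta_j-\theta_j')}{\Delta_T}\to a_j .$$
Then $a\ne0$, the number $a_1$ is real, and $\sum_j\operatorname{Re}a_j=0$. These three facts imply that $a\notin\mathbb Cp^0$.

We have
$$(\phi_G-\phi_{G'})(T+\zeta)=\sum_je^{i\theta_j'T}e^{i\theta_j'\zeta}\big\{p_je^{i(\theta_j-\theta_j')(T+\zeta)}-p_j'\big\}.$$
By (7.1), this expression divided by $\Delta_T$ tends to $D_a(\zeta)$ uniformly on $Q$. Also $\phi_{G'}(T+\zeta)\to\phi_{G_0}(\zeta)$ uniformly on $Q$. The failure of the conclusion gives
$$\frac{R(\zeta)-1}{\Delta_T}\,\phi_{G'}(T+\zeta)\to D_a(\zeta)\qquad\text{uniformly on }Q.$$
So the holomorphic functions $(R-1)/\Delta_T$ converge to $D_a/\phi_{G_0}$ uniformly on a small circle around each interior zero of $\phi_{G_0}$. By the maximum principle they converge inside the circle too. Hence $D_a/\phi_{G_0}$ has no pole in the interior of $Q$, which contradicts $a\notin\mathbb Cp^0$. ∎

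We will use Bohr's theorem in the following form: for each $\kappa>0$ there is a length $T_0$ such that every interval of that length contains a point $T$ with $\max_j|e^{i\theta_j^0T}-1|\le\kappa$.

**Proposition 7.1.** *Let $d=1$, $k_0\ge2$ and $c>2b(G_0)/\pi$. There are $\kappa,C>0$, depending on $(G_0,F_0,c)$, with the following property. Let $G,G'\in\mathcal O_{k_0}$ and $F,F'\in\mathcal F$ satisfy*
$$\rho(G'*F',P_0)\le\kappa,\qquad\rho(G*F,G'*F')\le\epsilon=e^{-L}\le\kappa .$$
*If $1/\kappa\le T\le2L$ and $\max_j|e^{i\theta_j'T}-1|\le\kappa$, then*
$$W_1(G,G')\le\epsilon\,T\exp\Big\{\Psi_{F'}(T)+C\sqrt{1+\Psi_{F'}(T)}+\frac{cL}T\Big\}. \tag{7.2}$$

*Proof.* Choose $h>b(G_0)$ and $\alpha\in(0,\pi/2)$ with $h/\alpha<c$. Take $Q$ and $\kappa_1$ from Lemma 7.2. Decrease $\kappa_1$ so that $\kappa_1\le1/2$ and, for $T\ge1/\kappa_1$,
$$T\ge2(A+h),\qquad|\arg z|\le\alpha\min(1,c/T)\quad\text{on }T+Q. \tag{7.3}$$

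By Lemma 7.1, taking $\kappa$ small makes both pairs as close to $(G_0,F_0)$ as we wish. By Lemma 2.1(c), $|q_F(1)|$ and $|q_{F'}(1)|$ are then bounded. Translate $G$ and $F$ in opposite directions so that $\theta_1=\theta_1'$. The $W_1$ distance between the centred measures is at most twice the distance after this translation, and hence at most $C\Delta_T$.

It is thus enough to bound $\Delta_T$ by the right side of (7.2). Steps 1–3 do this for any $T$ satisfying (7.1). Step 4 verifies (7.1).

**Step 1: growth bounds.** Put $M=1+\Psi_{F'}(T)$. We may assume that $\epsilon(1+T)e^{\Psi_{F'}(T)}\le1/4$, since otherwise the bound follows from $\Delta_T\le1$. By (7.1), $|\phi_{G'}(T)|\ge1/2$. Therefore
$$|\phi_F(T)|\ge|\phi_{G'}(T)\phi_{F'}(T)|-\epsilon(1+T)\ge\tfrac14e^{-\Psi_{F'}(T)},$$
that is,
$$\Psi_F(T)\le\Psi_{F'}(T)+\log4. \tag{7.4}$$
Lemma 2.1(b) now gives $|q_F(T)|+|q_{F'}(T)|\le C\sqrt M$ and $M/T\le C\sqrt M$.

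Define
$$H(z)=\phi_G(z)e^{-\psi_F(z)}-\phi_{G'}(z)e^{-\psi_{F'}(z)}.$$
We have $\operatorname{Re}(zq_F(T))\ge-|q_F(T)|\,|\operatorname{Im}z|$ on $\mathbb H$, and likewise for $F'$. Hence Lemma 2.1(a) gives, for $|\arg z|\le\alpha$,
$$\log\Big|\frac{H(z)}{1+z}\Big|\le C_1\sqrt M\,|\operatorname{Im}z|+C_1M\Big(1+\frac{|z|^2}{T^2}\Big). \tag{7.5}$$
On the positive real axis, the left side is at most $-L$.

**Step 2: continuation.** On the sector $0\le\arg z\le\alpha$, consider the harmonic function
$$-L+(L+C_1M)\frac{\arg z}\alpha+C_1\sqrt M\operatorname{Im}z+\frac{C_1M}{\sin2\alpha}\,\frac{\operatorname{Im}(z^2)}{T^2}.$$
It dominates $\log|H(z)/(1+z)|$ on both boundary rays. By (7.5), $\log|H(z)/(1+z)|$ exceeds it by at most $O(1+|z|^2)$ inside the sector. Since $\alpha<\pi/2$, the Phragmén–Lindelöf principle gives domination throughout the sector. The same argument applies below the real axis. Using (7.3) and $M/T\le C\sqrt M$, we obtain
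$$|H(z)|\le\epsilon\,T\exp\{cL/T+C\sqrt M\}\qquad(z\in T+Q). \tag{7.6}$$

**Step 3: removing the kernel.** On $T+Q$, Lemma 2.1(a) gives
$$|\psi_F(z)-\psi_F(T)|\le C|q_F(T)|+C\Psi_F(T)/T\le C\sqrt M .$$
Divide (7.6) by $|e^{-\psi_F(z)}|$ and use (7.4). This gives, on $T+Q$,
$$\big|\phi_G(z)-e^{\psi_F(z)-\psi_{F'}(z)}\phi_{G'}(z)\big|\le\epsilon\,T\exp\{\Psi_{F'}(T)+C\sqrt M+cL/T\}.$$
Lemma 7.2 yields the required bound on $\Delta_T$.

**Step 4: verifying (7.1).** Fix $T_1\ge\max(1/\kappa_1,2c)$ with $\max_j|e^{i\theta_j^0T_1}-1|\le\kappa_1/2$. For small $\kappa$, condition (7.1) holds at $T_1$. Steps 1–3 at $T_1$ give $\max_j|\theta_j-\theta_j'|\le C\epsilon^{1/2}$.

For $T\le2L$ it follows that $T\max_j|\theta_j-\theta_j'|\le CL\epsilon^{1/2}$. This is at most $\kappa_1$ when $\kappa$ is small. So (7.1) holds for every $T$ in the statement. ∎

**Completion of the proof.** The case $k_0=1$ is trivial. Let $d=1$ and $k_0\ge2$. Apply Proposition 7.1 with $(G',F')=(G_0,F_0)$, and take $T_0\ge\max(1,1/\kappa)$ from Bohr's theorem. Choose $\tau_0$ so small that $2\tau_0\le\kappa$ and $L\ge T_0$.

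For $T_0\le T\le L$ there is an admissible $T'\in[T,T+T_0]$. By Lemma 2.1(b),
$$\Psi_0(T')\le(1+T_0/T)^2\,\Psi_0(T)\le\Psi_0(T)+C\sqrt{\Psi_0(T)}.$$
So (7.2) at $T'$ gives the bound of part (i) at $T$. For $1\le T<T_0$, use the bound at $T_0$ and increase $C$.

For $d\ge2$, choose a basis of unit vectors along each of which the atoms of $G_0$ have distinct projections. Projection increases neither $\rho$ nor $\Psi_0$. By Lemma 7.1, the atoms of $G$ are close to those of $G_0$, so the labels agree across projections. The univariate bounds then control all weights and all coordinates of the atoms. This proves (i).

Lemma 7.1 also gives $\rho(P_0,\mathcal M_{k_0-1})>0$. After decreasing $\tau_0$, part (ii) follows from (3.1). ∎

### PROOF OF THEOREM 4.1

Put $I(K)=\inf_{t>0}\{\Psi_0(t)+K/t\}$. Elementary minimization gives, as $K\to\infty$,
$$I(K)=(1+o(1))(1+\beta)(\sigma K/\beta)^{\beta/(1+\beta)}. \tag{7.7}$$
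This value is attained asymptotically at $t_K=\sigma^{-1}(\sigma K/\beta)^{1/(1+\beta)}$.

**Step 1: the upper bound.** Let $(G',F')\in\mathcal N_n$ be the true pair and $P'=G'*F'$. Then $|\phi_{P'}(t)-\phi_{P_0}(t)|\le2r_n|t|$. So $\rho(P',P_0)\le2r_n$, and $|1-\phi_{P'}(t)|\le C|t|^\gamma$ for $|t|\le1$ and some $\gamma\in(0,1]$.

The standard truncation inequality gives $P'(|x|>y)\le Cy^{-\gamma}$. Lemma 2.2 therefore applies uniformly on $\mathcal N_n$, with the moment of order $\gamma/2$. By (3.1) applied to $P'$, with probability tending to one uniformly,
$$\widehat m_n=k_0,\qquad\rho(\widehat P_n,P')\le\epsilon:=2\tau .$$

Fix $c>2b(G_0)/\pi$ and put $K=cL$, where $L=\log(1/\epsilon)\sim\frac12\log n$. By Bohr's theorem, choose $T=t_K+O(1)$ with $\max_j|e^{i\theta_j^0T}-1|\le\kappa/2$. Since $r_nT\to0$, this $T$ is admissible for $G'$ in Proposition 7.1, and $\Psi_{F'}(T)=\Psi_0(T)+o(1)$. Thus
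$$W_1(\widehat G_n,G')\le n^{-1/2}\exp\{(1+o(1))I(K)\}.$$
Taking $c$ close to $2b(G_0)/\pi$ and using (7.7) proves (i).

For the lower bound we must imitate a change of weights by a change of kernel. The next lemma does this by smoothing in the variable $\log t$. It uses the Gaussian-damped sinc kernel of sampling theory (Qian, 2003).

**Lemma 7.3.** *Let $U$ be holomorphic near the strip $\{|\operatorname{Im}z|\le h\}$, with $|U|\le1$ on the strip. For $0<\mu\le1/2$ and $N\ge1$, put*
$$J_N(s)=\frac{\sin Ns}{\pi s}\,e^{-\mu Ns^2},\qquad S_NU(z)=\int_{\mathbb R}U(e^s)J_N(\log z-s)\,ds .$$
*Then $S_NU$ is holomorphic in $\mathbb H$. With $C=C(h,\mu)$,*
$$\sup_{\mathbb H}|S_NU|\le C\sqrt N\,e^{(\pi/2+3\mu)N},$$
$$|S_NU(t)-U(t)|\le C(1+t)\big(e^{-\mu^3N}+e^{-(1-\mu)^2hN/t}\big)\qquad(t>0).$$

**Step 2: two hypotheses.** Let $\delta=n^{-1/2}e^{(\Lambda-\xi/2)\ell_n}$. Assume first that $b(G_0)>0$. Fix $0<h<b(G_0)$ and $0<\mu\le1/2$, and take $a$ from Lemma 4.1. Put
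$$G_\delta=\sum_j(p_j^0+\delta a_j)\delta_{\theta_j^0},\qquad u=\log\Big(1+\delta\frac{D_a}{\phi_{G_0}}\Big),\qquad U(z)=\frac{u(z)}z .$$
Since $u(0)=0$, both $U$ and $zU'=u'-U$ are holomorphic and $O(\delta)$ on $\{|\operatorname{Im}z|\le h\}$.

Set
$$N=\frac{\log n}{\pi+7\mu},\qquad w=S_NU,\qquad r=\frac{r_n}3 .$$
Because $(\pi/2+3\mu)/(\pi+7\mu)<1/2$, Lemma 7.3 shows that $\sup_{\mathbb H}|w|$ is bounded by a negative power of $n$. For large $n$ we thus have $|w|\le r/2$ on $\mathbb H$, and $|U|\le r/2$ on $\mathbb R$. By (K1) there are laws $F_1,F_2\in\mathcal F$ with
$$q_{F_1}=q_{F_0}+r,\qquad q_{F_2}=q_{F_0}+r+w .$$

Put $P_1=G_0*F_1$ and $P_2=G_\delta*F_2$. Centring $G_\delta$, with the opposite shift of $F_2$, changes the atoms and $q_{F_2}$ by $O(\delta)$. Both hypotheses therefore lie in $\mathcal N_n$. Their centred mixing measures are at $W_1$ distance at least $\delta/C$, since the weights differ by $\delta a$.

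**Step 3: the characteristic functions are close.** For $t>0$,
$$\Phi(t):=\phi_{P_2}(t)-\phi_{P_1}(t)=\phi_{P_1}(t)\big(e^{E(t)}-1\big),\qquad E(t)=t\big(U(t)-w(t)\big).$$
The operator $S_N$ commutes with $t\,d/dt$. Apply Lemma 7.3 to $U$ and to $zU'$. With $K=(1-\mu)^2hN$, this gives
$$\frac{|E(t)|}t+|E'(t)|\le C\delta(1+t)\big(e^{-\mu^3N}+e^{-K/t}\big).$$
We also have $|E(t)|\le rt$ and $|\phi_{P_1}(t)|\le e^{-\Psi_0(t)-rt}$. By Lemma 2.1(b), $t|\psi_{F_0}'(t)|\le2|\psi_{F_0}(t)|\le C(1+t)^2$. Together these yield
$$|\Phi(t)|+|\Phi'(t)|\le C\delta(1+t)^3e^{-\Psi_0(t)}\big(e^{-\mu^3N}+e^{-K/t}\big).$$

Now $\Psi_0(t)+K/t\ge\mu\Psi_0(t)+(1-\mu)I(K)$, and $(1+t)^3e^{-\mu\Psi_0(t)}$ is square integrable. The function $\Phi$ is continuous at $0$ and satisfies $\Phi(-t)=\overline{\Phi(t)}$. Hence its Sobolev norm satisfies
$$\|\Phi\|_{H^1(\mathbb R)}\le C\delta\big(e^{-\mu^3N}+e^{-(1-\mu)I(K)}\big).$$
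Choose $h$ close to $b(G_0)$ and $\mu$ small. By (7.7), for large $n$,
$$\|\Phi\|_{H^1(\mathbb R)}\le C\delta e^{-(\Lambda-\xi/4)\ell_n}=Cn^{-1/2}e^{-\xi\ell_n/4}.$$

**Step 4: testing.** Both laws have integrable characteristic functions, and so have densities $f_1,f_2$. The law $P_1$ is the convolution of $P_0$ with a Cauchy law of scale $r$. Therefore $f_1(x)\ge r/(C(1+x^2))$. By Plancherel's theorem,
$$n\chi^2(P_2,P_1)\le\frac{Cn}r\int(1+x^2)(f_2-f_1)^2\,dx\le\frac{Cn}r\|\Phi\|_{H^1}^2\le C(\log n)\,e^{-\xi\ell_n/2}\to0 .$$
The total variation distance between the two $n$-sample laws thus tends to zero. The separation $\delta/C$ eventually exceeds $2n^{-1/2}e^{(\Lambda-\xi)\ell_n}$. Le Cam's two-point argument proves (ii).

If $b(G_0)=0$, take any real $a\ne0$ with $\sum_ja_j=0$, and compare $G_0*F_0$ with $G_\delta*F_0$. Their likelihood ratio is $1+O(\delta)$, and $n\delta^2\to0$. The same argument applies. ∎

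## Appendix

### PROOF OF LEMMA 2.1

If $\operatorname{Re}q(T)=0$, then $q$ is constant and (a) and (b) are trivial. Otherwise put $\varrho=|z-T|/|z+T|$. The Schwarz lemma gives $|q(z)-q(T)|\le\varrho\,|q(z)+\overline{q(T)}|$. Hence
$$|q(z)-q(T)|\le\frac{2\varrho}{1-\varrho}\operatorname{Re}q(T)\le\frac{|z^2-T^2|}{T\operatorname{Re}z}\operatorname{Re}q(T).$$
Since $\operatorname{Re}q(T)=\Psi(T)/T$, this proves (a).

Letting $z\to T$ in the first inequality gives $|q'(T)|\le\Psi(T)/T^2$. It follows that $0\le\Psi'(t)\le2\Psi(t)/t$, which gives both monotonicity statements. Finally,
$$|q(T)-q(1)|\le\int_0^\infty\min\{\Psi(1),\Psi(T)/t^2\}\,dt=2\sqrt{\Psi(1)\Psi(T)}.$$

For (c), let $F_m\in\mathcal F$ converge weakly to a probability law $F$. Choose $t_0>0$ with $|\phi_F-1|<1/2$ on $[0,t_0]$. Since $\phi_{F_m}\to\phi_F$ uniformly there, $\psi_{F_m}$ converges on $(0,t_0]$ to the principal value of $-\log\phi_F$. By (a), the $q_{F_m}$ are locally bounded in $\mathbb H$. By Vitali's theorem they converge locally uniformly, and the limit represents $F$ as in Definition 2.1. The claim for $\mathcal F_d$ follows by projection. ∎

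### PROOF OF LEMMA 2.2

We may assume $\gamma\le1$. Consider the real and imaginary parts of the functions $e^{it\cdot x}/(1+|t|)$, which are bounded by one. Those with $|t|>1/\delta$ lie in the bracket $[-\delta,\delta]$. The functions indexed by $t$ and $s$ differ by at most $|t-s|+2|t-s|^{\gamma/2}|x|^{\gamma/2}$.

So the $L_2(P)$ bracketing numbers are at most $C\delta^{-C}$, with $C=C(d,\gamma,M)$. The bracketing maximal inequality (van der Vaart, 1998, Corollary 19.35) bounds $\sqrt n\,E\rho(P_n,P)$ by a constant times the bracketing entropy integral. That integral is bounded in terms of $d$, $\gamma$ and $M$. ∎

### PROOF OF LEMMA 3.1

We first show that $e^{ivz}$ is not of bounded type for real $v\ne0$. Suppose that $e^{ivz}=A(z)/B(z)$ with $A,B$ bounded. Then $\log|B(2+iy)|\le C+\min(0,vy)$, so
$$\int\frac{\log|B(2+iy)|}{1+y^2}\,dy=-\infty .$$
For a bounded holomorphic function in a half-plane, this forces $B\equiv0$.

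If both $F*\delta_v$ and $F*\delta_{v'}$ are linked to $F'$, then $e^{i(v-v')z}$ is of bounded type, so $v=v'$.

If $F$ and $F'$ are symmetric about $x_0$ and $x_0'$, then $R=\phi_F/\phi_{F'}$ satisfies $R(z)/\overline{R(\bar z)}=e^{2i(x_0-x_0')z}$. When $R$ is of bounded type, so is the left side. Hence $x_0=x_0'$. ∎

### PROOF OF LEMMA 4.1

We claim that if $a\in V_h$ and $h'<h$, then $D_a/\phi_{G_0}$ is bounded on $\{|\operatorname{Im}z|\le h'\}$. Suppose instead that it tends to infinity along points $x_m+iy_m$ of this strip. Pass to a subsequence along which $y_m\to y$ and each $e^{i\theta_j^0x_m}$ converges.

Then $\phi_{G_0}(x_m+\cdot)$ converges locally uniformly to a nonzero exponential sum. Choose a circle around $iy$, inside $\{|\operatorname{Im}z|<h\}$, on which this limit has no zero. The ratio is uniformly bounded on the translates of this circle by $x_m$, for large $m$. By the maximum principle it is bounded inside them, a contradiction.

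For $|\operatorname{Im}z|\ge h_0$ with $h_0$ large, the term of an extreme atom dominates $\phi_{G_0}$, and $D_a/\phi_{G_0}$ is bounded. So if $a\in V_h$ with $h>h_0$, the ratio is a bounded entire function. It is then constant, and $a\in\mathbb Cp^0$. Thus $b(G_0)\le h_0$.

Finally, let $h<h'<h''<b(G_0)$. Since $D_{\bar a}(z)=\overline{D_a(-\bar z)}$, the space $V_{h''}$ is invariant under conjugation. It therefore contains a real vector not proportional to $p^0$. Subtract a multiple of $p^0$ to make its sum zero, and apply the claim. ∎

### PROOF OF LEMMA 7.3

For real $x,y$,
$$|J_N(x+iy)|\le\frac N\pi\exp\{N|y|+\mu Ny^2-\mu Nx^2\}.$$
Since $|\operatorname{Im}\log z|<\pi/2$ on $\mathbb H$ and $\pi^2/4<3$, this gives holomorphy and the first bound.

Fix $t>0$ and put $f(s)=U(te^s)e^{-\mu Ns^2}$. Then
$$S_NU(t)=\int_{\mathbb R}f(s)\frac{\sin Ns}{\pi s}\,ds .$$
The range $|s|>\mu$ contributes at most $Ce^{-\mu^3N}$.

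Put $y=\min\{1,(1-\mu)h/t\}$. On the rectangle $|\operatorname{Re}s|\le\mu$, $|\operatorname{Im}s|\le y$, we have $|\operatorname{Im}(te^s)|\le h$. So $f$ is holomorphic there and $|U(te^s)|\le1$. Let $\mathcal C_+$ and $\mathcal C_-$ be the upper and lower halves of the boundary, oriented from $-\mu$ to $\mu$. The residue theorem gives
$$\int_{-\mu}^\mu f(s)\frac{\sin Ns}{\pi s}\,ds=U(t)+\frac1{2\pi i}\int_{\mathcal C_+}f(s)\frac{e^{iNs}}s\,ds-\frac1{2\pi i}\int_{\mathcal C_-}f(s)\frac{e^{-iNs}}s\,ds .$$
On $\mathcal C_\pm$,
$$|f(s)e^{\pm iNs}|\le\exp\{-(1-\mu)N|\operatorname{Im}s|-\mu N(\operatorname{Re}s)^2\}.$$
The vertical sides contribute at most $Ce^{-\mu^3N}$, and the horizontal sides at most $Cy^{-1}e^{-(1-\mu)Ny}$. Since $y^{-1}\le C(1+t)$ and $1-\mu\ge\mu^3$, the second bound follows. ∎

### PROOF OF THEOREM 5.1

Write $p_j$ and $\theta_j$ for the true weights and atoms, and translate so that $\theta_1=0$.

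**Step 1: closed polygons.** Let $Z=\{\varphi\in\mathbb R^{k_0}:\sum_jp_je^{i\varphi_j}=0\}$. Split the weights into three groups: the longest initial segment with sum below $1/2$, the next weight, and the rest. Each group has sum below $1/2$, so the three sums are the sides of a nondegenerate triangle. This gives $\varphi^*\in Z$ for which the vectors $e^{i\varphi_j^*}$ point in three pairwise nonparallel directions. Near $\varphi^*$, the set $Z$ is a manifold of codimension two.

We claim that a real vector $c$ with $\sum_jc_je^{i\varphi_j}=0$ for all $\varphi\in Z$ near $\varphi^*$ is proportional to $p$. Differentiating along $Z$ shows that the map $x\mapsto\sum_jc_je^{i\varphi_j^*}x_j$ on $\mathbb R^{k_0}$ vanishes on the kernel of $x\mapsto\sum_jp_je^{i\varphi_j^*}x_j$. So there is a real-linear map $B$ of $\mathbb C$ with $Be^{i\varphi_j^*}=(c_j/p_j)e^{i\varphi_j^*}$ for all $j$. A linear map of the plane with three distinct eigendirections is scalar, which proves the claim.

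**Step 2: real zeros.** For almost every configuration of atoms, two conditions hold:

- the vectors $\theta_2,\dots,\theta_{k_0}$ are linearly independent over $\mathbb Q$;
- the map $x\mapsto\sum_jp_je^{i\varphi_j^*}\theta_j\cdot x$ sends $\mathbb R^d$ onto $\mathbb C$.

The second condition fails only on a proper algebraic subset, because $d\ge2$. It persists for $\varphi$ near $\varphi^*$. By the first condition, the numbers $u\cdot\theta_2,\dots,u\cdot\theta_{k_0}$ are rationally independent for almost every $u\in\mathbb R^d$.

Fix such a $u$, and $\varphi\in Z$ near $\varphi^*$. Kronecker's theorem gives $s_m\to\infty$ with $e^{is_mu\cdot\theta_j}\to e^{i(\varphi_j-\varphi_1)}$ for all $j$. The functions $x\mapsto\phi_{G_0}(s_mu+x)$ converge locally in $C^1$. Their limit vanishes at $0$ and has a surjective differential there. Hence $\phi_{G_0}$ has real zeros $t_m=s_mu+o(1)$.

**Step 3: the inverse bound.** Suppose that the linear bound fails along a sequence $(G,F)$ with $\rho(G*F,P_0)\to0$. By Lemma 7.1 the sequence converges to $(G_0,F_0)$. Translate $G$ and $F$ oppositely so that the first atom of $G$ is $0$. Let $\Delta$ be the largest difference between corresponding weights or atoms of $G$ and $G_0$. Then $\rho(G*F,P_0)/\Delta\to0$.

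Along a subsequence, the differences of weights and atoms divided by $\Delta$ converge to limits $a_j\in\mathbb R$ and $v_j\in\mathbb R^d$. These are not all zero, and they satisfy $\sum_ja_j=0$ and $v_1=0$.

At a real zero $t$ of $\phi_{G_0}$ we have $|\phi_G(t)\phi_F(t)|=o(\Delta)$, while $\phi_F(t)\to\phi_{F_0}(t)\ne0$. Therefore
$$\sum_j(a_j+ip_jv_j\cdot t)e^{i\theta_j\cdot t}=0 .$$
Put $t=t_m$, divide by $s_m$, and let $m\to\infty$. This gives $\sum_jp_j(v_j\cdot u)e^{i\varphi_j}=0$ for all $\varphi\in Z$ near $\varphi^*$. By Step 1, $v_j\cdot u=v_1\cdot u=0$ for almost every $u$, so every $v_j=0$.

The same identity now gives $\sum_ja_je^{i\varphi_j}=0$ for these $\varphi$. So $a$ is proportional to $p$, and hence $a=0$. This contradiction proves the linear bound. The statement about Algorithm 1 follows from (3.1). ∎

### PROOF OF PROPOSITION 5.1

Replacing $G_0$ by its conditional means on fine partitions of $\Theta$ shows that it is a limit of finitely supported mean-zero measures on $\Theta$. So on the event $\eta_n<\tau$, whose probability tends to one, the algorithm stops and $\rho(\widehat P_n,P_0)\le2\tau\to0$.

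Consider any sequence of mean-zero $G_m$ supported in $\Theta$, and $F_m\in\mathcal F_d$, with $G_m*F_m\to P_0$. Both factors are tight. By Lemma 2.1(c) and Theorem 3.2, every subsequential limit is $(G_0,F_0)$. Hence $W_1(\widehat G_n,G_0)\to0$ in probability. Since $G_0$ has infinite support, it is at positive $W_1$ distance from each $\mathcal O_k$, so $\widehat m_n\to\infty$ in probability. ∎
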